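# Multipoint stress mixed finite elements of arbitrary order on simplicial meshes, with exactly symmetric stress

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct mixed finite element methods for linear elasticity on simplicial meshes, for every displacement degree $k\ge0$ and every dimension $d\ge2$. All unknowns except the displacement are eliminated by independent solves on vertex patches. The remaining system is cell-centered, symmetric and positive definite, and couples only cells that share a vertex. The stress is $H(\operatorname{div})$-conforming. We prove convergence of order $k+1$ for stress, displacement and rotation, and superconvergence of order $k+2$ for the displacement, without locking. One family has an exactly symmetric stress and keeps its order across material interfaces. The other is weakly symmetric, and its lowest member is the MSMFE-1 method of Ambartsumyan, Khattatov, Nordbotten and Yotov.

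## 1. Introduction

### Previous results

Ambartsumyan, Khattatov, Nordbotten and Yotov [1] introduced multipoint stress mixed finite element methods on triangles and tetrahedra, following the multipoint flux method of Wheeler and Yotov [6]. Their method MSMFE-1 uses vertex quadrature to eliminate a weakly symmetric stress and the rotation. This leaves a positive definite system for a piecewise constant displacement.

They prove first-order convergence and second-order superconvergence. Their analysis assumes a quasi-uniform mesh that can be partitioned into stars of interior vertices, a cellwise smooth compliance tensor, and a rotation in $H^1(\Omega)$. The constants in the proof depend on the smallest eigenvalue of the compliance tensor. First-order analogues on quadrilaterals and cuboids appear in [2, 3].

The best higher-order results on simplices that I know of are these.

- Boon, Fumagalli, Nordbotten and Yotov [4] obtain second order for stress and rotation, using the quadrature of Egger and Radu [7]. Symmetry is weak, and the rotation remains in the global system.
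- Yang and Xie [5] lump the mass matrix of enriched Hu–Zhang elements, with exact symmetry. Their construction is two-dimensional and needs displacements of degree at least two. It also needs a special positive quadrature rule for each degree, and they list rules for stress degrees 3, 4 and 5.

For Darcy flow, multipoint methods of arbitrary order are known on quadrilaterals and hexahedra [8], and methods of second order on simplices [7]. Other arbitrary-order approaches to elasticity have a different structure. Hybridization [10] gives a system on facets, and the staggered method of [9] has a stress that is not globally $H(\operatorname{div})$-conforming.

### What is new

Theorem 1 gives the following.

1. **Every order and dimension.** The reduction to a displacement-only system with the vertex-neighbor stencil holds for all $k\ge0$ and $d\ge2$.
2. **Exact symmetry at every order.** This includes $k=0$, where the global unknowns and the stencil are those of MSMFE-1. The symmetric family needs only piecewise regularity, so the rotation may jump at material interfaces.
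3. **Estimates uniform in the incompressible limit.** The basic error bound holds for bounded measurable coefficients and needs no extra regularity of the solution.
4. **General meshes.** Quasi-uniformity and the macroelement partition are not needed, even for MSMFE-1. For the pure displacement problem, every shape-regular mesh is allowed.

The construction uses no quadrature. We write the stress as $\sum_z\psi_z\sigma_z$, where $\psi_z$ is the hat function of the vertex $z$ and $\sigma_z$ is a stress on its patch. We then replace the compliance energy by $\sum_z\int\psi_zA\sigma_z:\sigma_z$. At lowest order this reproduces the vertex quadrature rule. At higher order the representation is redundant, but the energy is still block diagonal and consistent.

Localization by hat functions is familiar from a posteriori analysis [12, 13]. The proofs also adapt the Hu–Zhang bubbles [11], divergence-free corrections of asymmetry [14], edge test functions for Taylor–Hood elements [15], the averaging proof of discrete Korn inequalities [16], moment-preserving smoothers [17], and the trace estimate of [18].

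## 2. The methods and the main theorem

### 2.1 Setting

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz polytope, with a fixed partition into Lipschitz polytopes $\Omega_1,\dots,\Omega_J$. We write $\|\cdot\|_{s,*}$ and $|\cdot|_{s,*}$ for the $H^s$ norm and seminorm broken over this partition. Unmarked norms and inner products are those of $L^2(\Omega)$.

Let $\mathcal T$ be a conforming shape-regular simplicial mesh that resolves the partition, with maximal cell diameter $h$. The boundary is the union of two fixed closed sets $\Gamma_D\neq\emptyset$ and $\Gamma_N$. Each is a union of facets, and they have no facet in common.

Let $\mathbb M,\mathbb S,\mathbb K$ denote all, symmetric and skew $d\times d$ matrices, and let $\operatorname{dev}\tau=\tau-\frac1d(\operatorname{tr}\tau)I$. The compliance $A(x):\mathbb M\to\mathbb M$ is measurable, self-adjoint and uniformly positive definite. It maps $\mathbb S$ to $\mathbb S$ and satisfies
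$$a_0|\operatorname{dev}\tau|^2\le A\tau:\tau\le a_1|\tau|^2,\qquad a_0>0. \tag{2.1}$$
For isotropic materials, $a_0$ and $a_1$ can be chosen independently of the Lamé coefficient $\lambda\ge0$.

The constants in $\lesssim$ depend only on $d$, $k$, $a_0$, $a_1$, the fixed geometry and the shape regularity. They do not depend on the smallest eigenvalue of $A$.

Let $H^1_D$ be the space of $H^1$ vector fields vanishing on $\Gamma_D$, and let
$$H_N=\{\tau\in H(\operatorname{div};\mathbb M):(\operatorname{div}\tau,v)+(\tau,\nabla v)=0\ \ \forall v\in H^1_D\}.$$
Given $f\in L^2$ and the trace $g$ of an $H^1$ field, the exact solution $(\sigma,u)\in H_N\times H^1$ satisfies
$$A\sigma=\epsilon(u),\qquad \operatorname{div}\sigma=f,\qquad u=g\text{ on }\Gamma_D. \tag{2.2}$$
The rotation is $\gamma=\operatorname{skw}\nabla u$.

For a vertex $z$, let $\psi_z$ be its hat function, $\mathcal T_z$ the set of cells containing $z$, $\omega_z$ their union, and $h_z=\operatorname{diam}\omega_z$. For an edge $yz$, let $\omega_{yz}$ be the union of the cells containing it. Put
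$$\|q\|_z^2=\int\psi_z|q|^2.$$
The spaces $P_m(\mathcal T_z;\cdot)$ and $P_m(\mathcal T;\cdot)$ consist of discontinuous piecewise polynomials of degree at most $m$. We write $\Pi_m$ for the cellwise $L^2$ projection and $\nabla_h$ for the cellwise gradient.

The displacement space is $V_h=P_k(\mathcal T;\mathbb R^d)$, with the discrete $H^1$ norm
$$\|v\|_{1,h}^2=\sum_zh_z^{-2}\|v-\bar v_z\|_{\omega_z}^2 .$$
Here $\bar v_z=0$ if $z\in\Gamma_D$, and otherwise $\bar v_z$ is the mean of $v$ on $\omega_z$.

Call a vertex *good* if it is not on $\Gamma_N$. Our only mesh hypothesis is:

**(H)** Every cell has a good vertex.

This is vacuous if $\Gamma_N=\emptyset$. It follows from the macroelement hypothesis of [1], under which every cell has an interior vertex.

### 2.2 The two methods

A piecewise polynomial matrix field $q$ on $\omega_z$ is *admissible* if $\psi_zq$, extended by zero, lies in $H_N$. Equivalently, $qn$ is continuous across the interior facets containing $z$ and vanishes on the Neumann facets containing $z$.

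Each method is specified by a local stress space $X_z$, a normed multiplier space $M_z$ and a bilinear form $c_z$.

**Method S (exact symmetry).**
$$X_z=\{q\in P_{k+d}(\mathcal T_z;\mathbb S)\text{ admissible}:\ \operatorname{tr}q\in P_{k+1}(\mathcal T_z)\},$$
$$M_z=\{\xi\in P_{k+1}(\mathcal T_z;\mathbb R^d):\Pi_k\xi=0\},$$
$$c_z(\xi,q)=(\xi,\operatorname{div}(\psi_zq)),\qquad \|\xi\|_{M_z}=h_z^{-1}\|\xi\|_{\omega_z}.$$

**Method W (weak symmetry).**
$$X_z=\{q\in P_k(\mathcal T_z;\mathbb M)\text{ admissible}\},\qquad M_z=\{\xi\in P_k(\mathcal T_z;\mathbb K)\text{ continuous}\},$$
$$c_z(\xi,q)=(\xi,\psi_zq),\qquad \|\xi\|_{M_z}=\|\xi\|_{\omega_z}.$$

In both cases we seek $u_h\in V_h$ and, for every vertex, $(\sigma_z,\eta_z)\in X_z\times M_z$. With $\tilde\sigma_h=\sum_z\psi_z\sigma_z$, the equations are
$$(A\sigma_z,\psi_zq)+(u_h,\operatorname{div}(\psi_zq))+c_z(\eta_z,q)=\langle g,\psi_zqn\rangle_{\Gamma_D}\quad\forall q\in X_z, \tag{2.3a}$$
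$$c_z(\xi,\sigma_z)=0\quad\forall\xi\in M_z, \tag{2.3b}$$
$$(\operatorname{div}\tilde\sigma_h,v)=(f,v)\quad\forall v\in V_h. \tag{2.3c}$$

The computed stress is $\sigma_h=\tilde\sigma_h-\beta$, where $\beta$ and the computed rotation $\gamma_h$ are defined as follows.

For Method W, set $\beta=0$ and $\gamma_h=\sum_z\psi_z\eta_z$.

For Method S, let $\beta|_T$ be the element of least $L^2$ norm in
$$\mathcal B_T=\sum_{\text{edges }yz\text{ of }T}\psi_y\psi_z\,P_{k+d-1}(T)\,(y-z)(y-z)^T$$
that satisfies $\operatorname{div}\beta=(I-\Pi_{k+1})\operatorname{div}\tilde\sigma_h$ on $T$. It exists by Lemma 3. Set
$$u_h^*=u_h+\sum_z\psi_z\eta_z,\qquad \gamma_h=\operatorname{skw}\nabla_hu_h^* .$$

**Relation to [1].** Take Method W with $k=0$. The map $(q_z)\mapsto\tau=\sum\psi_zq_z$ is a bijection onto the $\mathrm{BDM}_1$ stress space, with $q_z|_T=\tau|_T(z)$. Since $\int_T\psi_z=|T|/(d+1)$, the scheme (2.3) is exactly MSMFE-1 when $A$ is cellwise constant. For variable $A$, it uses weighted cell averages of $A$ where [1] uses vertex values.

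### 2.3 Main theorem

Let $C_z$ be the space of admissible fields in $P_k(\mathcal T_z;\mathbb S)$. It is contained in $X_z$ for both methods. Define $\mathcal E=E_\sigma+E_\eta+\operatorname{osc}$, where
$$E_\sigma^2=\sum_z\min_{p\in C_z}\|\sigma-p\|_z^2,\qquad \operatorname{osc}^2=\sum_Th_T^2\|f-\Pi_kf\|_T^2,$$
$$E_\eta^2=\begin{cases}\|\nabla_h(u-\Pi_{k+1}u)\|^2&\text{for S},\\[2pt] \sum_z\min_{\xi\in M_z}\|\gamma-\xi\|_{\omega_z}^2&\text{for W}.\end{cases}$$

Put $\vartheta=0$ if $\Gamma_N\ne\emptyset$, and $\vartheta=\|AI\|/(AI,I)$ otherwise. This number affects only the error in the global mean of $\operatorname{tr}\sigma$. For an isotropic material, $AI=(2\mu+d\lambda)^{-1}I$. If the Lamé coefficients are constant on each $\Omega_j$, then $\vartheta\le(d\min_j|\Omega_j|)^{-1/2}$, whatever their values.

**Theorem 1.** *Let $k\ge0$ and $d\ge2$. Consider either method and assume (H). For Method S with $k\ge1$, (H) may be omitted.*

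*(i) Problem (2.3) has a unique solution. Equations (2.3a,b) determine $(\sigma_z,\eta_z)$ from $u_h|_{\omega_z}$ and $g$. Eliminating these unknowns gives a symmetric positive definite system on $V_h$ that couples only cells sharing a vertex.*

*(ii) We have $\sigma_h\in H_N$ and $\operatorname{div}\sigma_h=\Pi_kf$. For Method S, $\sigma_h$ is pointwise symmetric.*

*(iii) Without further regularity assumptions,*
$$\|\sigma-\sigma_h\|\lesssim(1+\vartheta)\mathcal E,\qquad \|\Pi_ku-u_h\|+\|\Pi_ku-u_h\|_{1,h}+\|\gamma-\gamma_h\|\lesssim\mathcal E .$$

*(iv) For every integer $1\le s\le k+1$ for which the solution has the indicated regularity,*
$$\mathcal E\lesssim h^s\big(|\sigma|_{s,*}+|u|_{s+1,*}\big)\ \text{ for S},\qquad \mathcal E\lesssim h^s\big(|\sigma|_{s,*}+|\gamma|_{H^s(\Omega)}\big)\ \text{ for W}.$$

*(v) Suppose that for every load $e\in L^2$ the solution $(\chi,\phi)$ of (2.2) with $f=e$ and $g=0$ satisfies $\|\chi\|_{1,*}+\|\phi\|_{2,*}\le C_R\|e\|$. For Method W, suppose also that $\phi\in H^2(\Omega)$. Then*
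$$\|\Pi_ku-u_h\|\lesssim C_R(h\mathcal E+\operatorname{osc}).$$
*For Method S, also $\|u-u_h^*\|\lesssim(1+C_R)(h\mathcal E+\operatorname{osc})$.*

In particular, if (iv) applies with $s=k+1$ and $u,f$ are piecewise $H^{k+1}$, then
$$\|\sigma-\sigma_h\|_{H(\operatorname{div})}+\|u-u_h\|+\|\gamma-\gamma_h\|=O(h^{k+1}).$$
Under the hypothesis of (v), also $\|\Pi_ku-u_h\|=O(h^{k+2})$.

## 3. Preliminaries

Let $b_T$ and $b_F$ be the products of the hat functions of the vertices of a cell $T$ and of a facet $F$. A *rigid motion* is a field $r(x)=Kx+c$ with $K\in\mathbb K$. We use four elementary facts.

**(F1)** Polynomials of bounded degree satisfy the usual inverse and trace inequalities. Weighting their $L^2$ norm on a cell or facet by a fixed product of hat functions of its vertices gives an equivalent norm. In particular, $\|q\|_z\simeq\|q\|_{\omega_z}$ on $X_z$.

**(F2)** If $K\in\mathbb K$ and $t_1,\dots,t_{d-1}$ are orthonormal, then $|K|^2\le2\sum_i|Kt_i|^2$. Hence $\|r\|_{\omega_z}\lesssim h_z^{1/2}\|r\|_F$ for every rigid motion $r$ and every facet $F\ni z$. Also,
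$$\min_{r\text{ rigid}}\|w-r\|_T\lesssim h_T\|\epsilon(w)\|_T\qquad\text{for }w\in P_{k+1}(T;\mathbb R^d).$$
This last bound follows by finite dimensionality on the reference cell. If $x=B\hat x+x_0$ and $\hat w=B^Tw$, then $\hat\epsilon(\hat w)=B^T\epsilon(w)B$.

**(F3)** Since $\Omega$ is Lipschitz, any two cells of $\mathcal T_z$ are joined by a chain of cells that meet in facets containing $z$. The same holds within each $\Omega_j$. If $z\in\partial\Omega$, there is a unit vector $\nu$ with $\nu\cdot n\gtrsim1$ on all boundary facets containing $z$, namely the direction in which $\partial\Omega$ is locally a graph.

**(F4)** If $yz$ is an edge of $T$ and $t$ is parallel to it, then $\psi_y\psi_z\,t\cdot n=0$ on $\partial T$.

Let $\mathcal F_z$ be the set of interior and Dirichlet facets containing $z$. For piecewise polynomial $w$ and admissible $q$,
$$(w,\operatorname{div}(\psi_zq))=-(\nabla_hw,\psi_zq)+\sum_{F\in\mathcal F_z}\langle[w],\psi_zqn_F\rangle_F. \tag{3.1}$$
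The jump $[w]$ is oriented by $n_F$, and $[w]=w$ on Dirichlet facets.

The first lemma transfers control of the rotation along an edge.

**Lemma 2.** *Let $yz$ be an edge, and let $\zeta$ be a continuous, skew, piecewise $P_k$ field on $\omega_{yz}$. There is $q\in P_k(\mathcal T_z;\mathbb M)$, supported in $\omega_{yz}$, with the following properties. The field $\psi_zq$ lies in $H(\operatorname{div})$, its normal trace vanishes on every facet not containing $yz$, and*
$$\|q\|_{\omega_z}\lesssim\|\zeta\|_{\omega_{yz}},\qquad(\zeta,\psi_zq)\gtrsim\|\zeta\|_{\omega_{yz}}^2 .$$

*Proof.* Let $t=y-z$ and $Q=I-\nabla\psi_y\,t^T$ on $\omega_{yz}$. A cell of $\omega_{yz}$ has three kinds of facets.

- On a facet containing $yz$, we have $Qn=n$.
- On the facet opposite $y$, the normal is parallel to $\nabla\psi_y$. Since $t\cdot\nabla\psi_y=1$, we have $Qn=0$.
- On the facet opposite $z$, we have $\psi_z=0$.

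So $q=NQ$ has the required traces for any continuous piecewise $P_k$ matrix field $N$. Take
$$N=\zeta-\alpha|t|^{-2}\,t(\zeta t)^T,\qquad \alpha=\tfrac12\max_{\omega_{yz}}|t|^2|\nabla\psi_y|^2\lesssim1 .$$
Skewness gives $t\cdot\zeta t=0$ and $\zeta:t(\zeta t)^T=-|\zeta t|^2$. By Young's inequality,
$$\zeta:NQ=|\zeta|^2+\alpha|t|^{-2}|\zeta t|^2-(\zeta t)\cdot(\zeta\nabla\psi_y)\ge\tfrac12|\zeta|^2 .$$
Now apply (F1). ∎

**Lemma 3** (Hu [11]). *The fields in $\mathcal B_T$ are symmetric and have zero normal trace. The space $\operatorname{div}\mathcal B_T$ is the orthogonal complement of the rigid motions in $P_{k+d}(T;\mathbb R^d)$. Least-norm preimages satisfy $\|\beta\|_T\lesssim h_T\|\operatorname{div}\beta\|_T$.*

*Proof.* The normal traces vanish by (F4), so the range is orthogonal to the rigid motions. Suppose $w\in P_{k+d}(T;\mathbb R^d)$ is orthogonal to the range. Testing with $\psi_y\psi_z(t\cdot\epsilon(w)t)\,tt^T$, where $t=y-z$, gives $t\cdot\epsilon(w)t=0$ for every edge. The matrices $tt^T$ span $\mathbb S$, so $w$ is rigid. The bound follows by scaling with $\beta=B\hat\beta B^T$. ∎

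**Lemma 4.** *For each $v\in V_h$ there is $\hat v\in H^1_D$ with $\Pi_k\hat v=v$ and $\|\nabla\hat v\|\lesssim\|v\|_{1,h}$. In particular, $\|v\|\lesssim\|v\|_{1,h}$.*

*Proof.* Let $v_1=\sum_z\psi_z\bar v_z\in H^1_D$. Then
$$v-v_1=\sum_z\psi_z(v-\bar v_z),\qquad\nabla v_1=\sum_z(\bar v_z-v)\nabla\psi_z^T .$$
Hence $\sum_Th_T^{-2}\|v-v_1\|_T^2+\|\nabla v_1\|^2\lesssim\|v\|_{1,h}^2$.

By (F1) there is $p_T\in P_k(T;\mathbb R^d)$ with $\Pi_k(b_Tp_T)=\Pi_k(v-v_1)$ on $T$ and $\|p_T\|_T\lesssim\|v-v_1\|_T$. Take $\hat v=v_1+\sum_Tb_Tp_T$. The last claim follows from the Poincaré inequality. ∎

**Lemma 5.** *Let $\tau\in H_N$ be symmetric and lie in $H^s(\Omega_j)$ for each $j$, where $1\le s\le k+1$ is an integer. Then*
$$\sum_z\min_{p\in C_z}\|\tau-p\|_z^2\lesssim h^{2s}|\tau|_{s,*}^2 .$$

*Proof.* Fix $z$, and translate and dilate so that $z=0$ and $h_z=1$. Let $\omega^j$ be the union of the cells of $\mathcal T_z$ lying in $\overline\Omega_j$, and let $D^2=\sum_j|\tau|_{H^s(\omega^j)}^2$. For each nonempty $\omega^j$, (F3) and the Bramble–Hilbert lemma on patches [19] give a single symmetric polynomial $p_j$ of degree at most $k$ with
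$$\|\tau-p_j\|_{H^1(\omega^j)}\lesssim D.$$
Put $p_0=0$.

The field equal to $p_j$ on $\omega^j$ is admissible exactly when
$$(p_i-p_j)n_F=0\quad\text{on the hyperplane }n_F^\perp \tag{3.2}$$
for each facet $F\ni z$ that separates $\Omega_i$ from $\Omega_j$, or that is a Neumann facet of $\Omega_i$ (in which case $j=0$).

Measure the defect in (3.2) by the $L^2$ norm on the unit ball of $n_F^\perp$. By shape regularity this is equivalent to the $L^2(F)$ norm. The trace $\tau n_F$ is single-valued, and zero on Neumann facets. The trace inequality therefore bounds each defect by a multiple of $D$.

The normals in (3.2) are face normals of the fixed polytopes $\Omega_j$. So only finitely many linear systems (3.2) occur, over all vertices and all meshes. For each of them, the distance of $(p_j)$ from the solution space is bounded by a constant times the defect. We can thus make the field admissible by a polynomial change of size $\lesssim D$. Scale back and sum over $z$. ∎

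## 4. Stability

For $v\in V_h$ and $\xi_z\in M_z$, define
$$R_z(q)=(v,\operatorname{div}(\psi_zq))+c_z(\xi_z,q),\qquad\rho_z=\sup_{q\in X_z,\ \|q\|_z\le1}R_z(q),\qquad\rho^2=\sum_z\rho_z^2 .$$

**Proposition 6.** *Under the mesh hypotheses of Theorem 1,*
$$\|v\|_{1,h}^2+\sum_z\|\xi_z\|_{M_z}^2\lesssim\rho^2 .$$

### 4.1 Reduction to local rigid motions

For each method we will construct rigid motions $r_z$ such that
$$\sum_zh_z^{-2}\|v-\Pi_kr_z\|_{\omega_z}^2\lesssim\rho^2, \tag{P1}$$
$$\sum_z\|\xi_z\|_{M_z}^2\lesssim\rho^2+\sum_z\|\nabla r_z\|_{\omega_z}^2, \tag{P2}$$
$$\sum_T\sum_{y,z\in T}h_T^{-2}\|r_y-r_z\|_T^2\lesssim\rho^2, \tag{P3}$$
$$\sum_{F\subset\Gamma_D}\sum_{z\in F}h_z^{-d}\Big|\int_F\psi_zr_z\Big|^2\lesssim\rho^2. \tag{P4}$$
Here $y$ and $z$ range over vertices.

For $k\ge1$, (P3) follows from (P1), because $\Pi_kr_z=r_z$. For $k=0$, it follows from (P1), (H) and
$$\sum_{y\text{ good}}\ \sum_{\text{edges }yz}\|\nabla(r_y-r_z)\|_{\omega_{yz}}^2\lesssim\rho^2. \tag{P3$'$}$$
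To see this, compare every vertex of $T$ with a good vertex of $T$, and use $\|r\|_T\lesssim\|\Pi_0r\|_T+h_T\|\nabla r\|_T$.

We now show that (P1)–(P4) imply the proposition. Let $F$ be a Dirichlet facet and $z$ a vertex of $F$. The hat functions of the vertices of $F$ span $P_1(F)$. With (F2), this gives
$$h_z^{-2}\|r_z\|_{\omega_z}^2\lesssim h_z^{-d}\sum_{y\in F}\Big|\int_F\psi_yr_z\Big|^2\lesssim\sum_{y\in F}\Big(h_z^{-d}\Big|\int_F\psi_yr_y\Big|^2+h_z^{-1}\|r_y-r_z\|_F^2\Big).$$
By (P3) and (P4), $\sum_{z\in\Gamma_D}h_z^{-2}\|r_z\|_{\omega_z}^2\lesssim\rho^2$. We may therefore replace $r_z$ by $0$ for all $z\in\Gamma_D$ and keep (P1)–(P3).

Then $r=\sum_z\psi_zr_z$ lies in $H^1_D$. For a vertex $y$ of $T$ we have $r-r_y=\sum_z\psi_z(r_z-r_y)$ on $T$, so
$$\|\nabla(r-r_y)\|_T\lesssim h_T^{-1}\sum_{z\in T}\|r_z-r_y\|_T. \tag{4.1}$$
Since $\epsilon(r_y)=0$, (P3) gives $\|\epsilon(r)\|\lesssim\rho$. Korn's inequality gives $\|\nabla r\|\lesssim\rho$. A second use of (4.1) gives
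$$\sum_z\|\nabla r_z\|_{\omega_z}^2\lesssim\rho^2.$$
The proposition now follows from (P1), (P2) and
$$\|v-\bar v_z\|_{\omega_z}\lesssim\|v-\Pi_kr_z\|_{\omega_z}+h_z\|\nabla r_z\|_{\omega_z}.$$

### 4.2 Construction for Method S

Fix $z$ and let $w=v+\xi_z\in P_{k+1}(\mathcal T_z;\mathbb R^d)$. Then $R_z(q)$ is given by (3.1).

*Strains.* Let $T\in\mathcal T_z$, and let $t$ be a unit vector along an edge $zy$ of $T$. Define $q$ by
$$\psi_zq=b_T\operatorname{dev}\epsilon(w)+\psi_z\psi_y\,(t\cdot\epsilon(w)t)\,tt^T\quad\text{on }T,$$
and $q=0$ elsewhere. Its degree is at most $k+d$, and its trace has degree at most $k+1$. By (F4), $\psi_zq$ has zero normal trace on $\partial T$. Hence $q\in X_z$ and
$$-R_z(q)=\int_T\Big(b_T|\operatorname{dev}\epsilon(w)|^2+\psi_z\psi_y(t\cdot\epsilon(w)t)^2\Big)\gtrsim\|\epsilon(w)\|_T^2 .$$
Since $\|q\|_z\lesssim\|\epsilon(w)\|_T$, we get $\|\epsilon(w)\|_T\lesssim\rho_z$.

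*Jumps.* Let $F\in\mathcal F_z$ have unit normal $n$. For $a\in\mathbb R^d$, the matrix
$$L(a)=an^T+na^T-(a\cdot n)\Big(nn^T+\frac{I-nn^T}{d-1}\Big)$$
is symmetric and traceless, and $L(a)n=a$. Extend $[w]$ from $F$ constantly along $n$, and put $\psi_zq=b_FL([w])$. Then $q\in X_z$ and $\|q\|_z\lesssim h_z^{1/2}\|[w]\|_F$. Formula (3.1) and the strain bound give
$$h_z^{-1/2}\|[w]\|_F\lesssim\rho_z.$$

*Rigid motions.* By (F2), each $T\in\mathcal T_z$ has a rigid motion $r_T$ with $\|w-r_T\|_T\lesssim h_z\rho_z$. If $T$ and $T'$ share a facet of $\mathcal F_z$, the jump bound and (F2) give $\|r_T-r_{T'}\|_{\omega_z}\lesssim h_z\rho_z$. If $T$ has a Dirichlet facet in $\mathcal F_z$, they give $\|r_T\|_{\omega_z}\lesssim h_z\rho_z$. By (F3) there is a rigid motion $r_z$ with
$$h_z^{-1}\|w-r_z\|_{\omega_z}\lesssim\rho_z,\qquad r_z=0\ \text{ if }z\in\Gamma_D.$$
Thus (P4) is trivial. Properties (P1) and (P2) follow from
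$$v-\Pi_kr_z=\Pi_k(w-r_z),\qquad\xi_z=(I-\Pi_k)(w-r_z)+(I-\Pi_k)r_z .$$
This completes the case $k\ge1$, without using (H).

For $k=0$ it remains to prove (P3′). Let $y$ be good. If the edge $yz$ lies in a boundary facet, that facet is Dirichlet, and $r_y=r_z=0$.

Otherwise, apply Lemma 2 to the constant field $\zeta=\nabla(r_y-r_z)$. The resulting field $\psi_zq$ has zero normal trace on $\partial\omega_{yz}$ and a piecewise constant divergence. Therefore
$$\|\zeta\|_{\omega_{yz}}^2\lesssim(\zeta,\psi_zq)=-(\Pi_0(r_y-r_z),\operatorname{div}(\psi_zq))\lesssim h_z^{-1}\|\Pi_0(r_y-r_z)\|_{\omega_{yz}}\|\zeta\|_{\omega_{yz}}.$$
Since $\omega_{yz}\subset\omega_y\cap\omega_z$, (P1) gives (P3′).

### 4.3 Construction for Method W

Put $\kappa_z=h_z\|\nabla\xi_z\|_{\omega_z}$. This vanishes when $k=0$.

**Step 1: an estimate at every vertex.** We find a rigid motion $r_z$ such that
$$\|\xi_z-\nabla r_z\|_{\omega_z}+h_z^{-1}\|v-\Pi_kr_z\|_{\omega_z}+\sum_{F\subset\Gamma_D,\ F\ni z}h_z^{-d/2}\Big|\int_F\psi_zr_z\Big|\lesssim\rho_z+\kappa_z. \tag{4.2}$$

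Choose $\nabla r_z=\xi_z(z)$. Scaling on each cell gives $\|\xi_z-\nabla r_z\|_{\omega_z}\lesssim\kappa_z$. Choose the constant part of $r_z$ so that $w=v-\Pi_kr_z$ has mean zero on one cell of $\mathcal T_z$.

For $q\in X_z$ we have $\operatorname{div}(\psi_zq)\in V_h$. Integrating $(\nabla r_z,\psi_zq)$ by parts and using (3.1) gives
$$-(\nabla_hw,\psi_zq)+\sum_{F\in\mathcal F_z}\langle j_F,\psi_zqn_F\rangle_F=R_z(q)-(\xi_z-\nabla r_z,\psi_zq).$$
Here $j_F=[w]$ on interior facets and $j_F=w+r_z$ on Dirichlet facets. The right side has modulus $\lesssim(\rho_z+\kappa_z)\|q\|_z$.

First take $q=\psi_y(\nabla w\,t)t^T$ on a single cell $T$, where $t$ is a unit vector along an edge $zy$ of $T$. By (F4) it is admissible and the facet terms vanish. The $d$ edges of $T$ at $z$ form a uniformly conditioned basis, so
$$\|\nabla w\|_T\lesssim\rho_z+\kappa_z.$$

Next let $F\in\mathcal F_z$ and $p\in P_k(F;\mathbb R^d)$, extended constantly along $n_F$. On each cell $T\supset F$ take $q=p\,t_T^T/(t_T\cdot n_F)$, where $t_T$ joins $z$ to the vertex of $T$ opposite $F$. Take $q=0$ elsewhere. Then $qn_F=p$ on $F$, and $qn=0$ on all other facets containing $z$. So $q\in X_z$, and
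$$|\langle j_F,\psi_zp\rangle_F|\lesssim(\rho_z+\kappa_z)\,h_z^{1/2}\|p\|_F .$$

On interior facets, take $p=[w]$. Together with the gradient bound and (F3), this gives $h_z^{-1}\|w\|_{\omega_z}\lesssim\rho_z+\kappa_z$. On Dirichlet facets, take constant $p$ and use the bound just obtained for $w$. This proves (4.2).

**Step 2: $\kappa_y\lesssim\rho_y$ at a good vertex $y$.** We may assume $k\ge1$. Let $t$ be a unit vector along an edge $yz$. The skew field $\Theta=\psi_y^2\psi_z\,\partial_t\xi_y$, extended by zero outside $\omega_{yz}$, lies in $H^1(\Omega)$. Indeed, $t$ is tangent to every facet on which $\psi_y\psi_z$ does not vanish identically. Set
$$\tau=\partial_t\Theta-(\operatorname{div}\Theta)t^T-t(\operatorname{div}\Theta)^T .$$
Since $\operatorname{div}\operatorname{div}\Theta=0$, we have $\operatorname{div}\tau=0$ in the sense of distributions.

On each cell, $\tau$ has degree at most $k+1$ and is divisible by $\psi_y$. As $y$ is good, $\tau=\psi_yq$ with $q\in X_y$, and $\|q\|_y\lesssim h_y^{-1}\|\partial_t\xi_y\|_{\omega_{yz}}$. The skew part of $\tau$ is $\partial_t\Theta$. Integrating by parts on each cell and using (F4),
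$$R_y(q)=(\xi_y,\partial_t\Theta)=-\int\psi_y^2\psi_z|\partial_t\xi_y|^2 .$$
Hence $h_y\|\partial_t\xi_y\|_{\omega_{yz}}\lesssim\rho_y$. Using all edges at $y$ proves the claim.

**Step 3: we may take $r_y=0$ at a good boundary vertex $y$.** Let
$$m=\int_\Omega\psi_y\nabla\psi_y=\tfrac12\int_{\partial\Omega}\psi_y^2\,n .$$
By (F3), $|m|\gtrsim h_y^{d-1}$.

For $a\in\mathbb R^d$ and $K\in\mathbb K$, take $q=a(K\nabla\psi_y)^T$. The field $\psi_yq=\frac12a(K\nabla(\psi_y^2))^T$ is divergence-free and $y$ is good, so $q\in X_y$. Moreover $R_y(q)=(\xi_y,\psi_yq)$. Steps 1 and 2 give
$$|a\cdot(\nabla r_y)Km|=|(\nabla r_y,\psi_yq)|\lesssim\rho_y\,|a|\,|K|\,h_y^{d/2-1}.$$

For a unit vector $t\perp m$, choose $K=(tm^T-mt^T)/|m|$, so that $Km=|m|t$. We obtain $|(\nabla r_y)t|\lesssim h_y^{-d/2}\rho_y$. By (F2), $\|\nabla r_y\|_{\omega_y}\lesssim\rho_y$.

The vertex $y$ lies in a Dirichlet facet, so the last term of (4.2) now gives $h_y^{-1}\|r_y\|_{\omega_y}\lesssim\rho_y$. Thus (4.2) remains true with $r_y=0$, and we make this replacement.

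**Step 4: transfer along edges.** Let $y$ be good and let $yz$ be an edge. Apply Lemma 2 to $\zeta=\xi_z-\nabla r_y$. The edge lies in no Neumann facet, so $q\in X_z$.

Either the edge lies in no boundary facet, or $r_y=0$ by Step 3. In both cases integration by parts produces no boundary term, and
$$(\zeta,\psi_zq)=R_z(q)-(v-\Pi_kr_y,\operatorname{div}(\psi_zq)).$$
By Lemma 2, Step 2 and (4.2) at $y$,
$$\|\xi_z-\nabla r_y\|_{\omega_{yz}}\lesssim\rho_z+\rho_y. \tag{4.3}$$

If $z$ is not good, (H) says that the sets $\omega_{yz}$ with $y$ good cover $\omega_z$. The inverse inequality and (4.3) then bound $\kappa_z$ by a multiple of $\rho_z+\sum_y\rho_y$, summed over the neighbors of $z$. With Step 2, this gives $\sum_z\kappa_z^2\lesssim\rho^2$.

Now (4.2) gives (P1), (P2) and (P4). Together, (4.2) and (4.3) give (P3′). This completes the proof of Proposition 6. ∎

## 5. Proof of Theorem 1

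For a family $\mathbf q=(q_z)$ of fields on the patches, write
$$\Psi\mathbf q=\sum_z\psi_zq_z,\qquad\|\mathbf q\|_\psi^2=\sum_z\|q_z\|_z^2,\qquad(\mathbf p,\mathbf q)_A=\sum_z(Ap_z,\psi_zq_z).$$
A field on $\Omega$ is identified with the family of its restrictions, and $\boldsymbol\sigma_h$ denotes the family $(\sigma_z)$. Convexity and (2.1) give
$$\|\Psi\mathbf q\|\le\|\mathbf q\|_\psi,\qquad\|\operatorname{dev}\mathbf q\|_\psi\lesssim\|\mathbf q\|_A\lesssim\|\mathbf q\|_\psi. \tag{5.1}$$
Let $Z_z=\{q\in X_z:c_z(\xi,q)=0\ \forall\xi\in M_z\}$. For both methods, $C_z\subset Z_z$ and $\operatorname{div}(\psi_zC_z)\subset V_h$.

### Parts (i) and (ii)

Apply Proposition 6 with $v=0$ and with all multipliers but one equal to zero. It shows that $c_z(\xi,\cdot)=0$ on $X_z$ forces $\xi=0$. The form $(Ap,\psi_zq)$ is positive definite on $X_z$. So the local problem (2.3a,b) is uniquely solvable for any given $u_h$ and $g$.

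Write its stress as $\sigma_z=G_zu_h+\sigma_z^g$, where $\sigma_z^g\in Z_z$ depends only on $g$, and $G_zv\in Z_z$ is defined by
$$(AG_zv,\psi_zq)=-(v,\operatorname{div}(\psi_zq))\qquad\forall q\in Z_z .$$
Then (2.3c) becomes
$$\sum_z(AG_zu_h,\psi_zG_zv)=-(f,v)-\sum_z(A\sigma_z^g,\psi_zG_zv)\qquad\forall v\in V_h. \tag{5.2}$$
This system is symmetric and positive semidefinite. It has the stated stencil because $G_zv$ depends only on $v|_{\omega_z}$.

Suppose $G_zv=0$ for all $z$. Then $v$ and the multipliers of its local problems with $g=0$ make every $R_z$ vanish. Proposition 6 and Lemma 4 give $v=0$. This proves (i).

For Method W, $\operatorname{div}\tilde\sigma_h\in V_h$, so (ii) follows from (2.3c). For Method S, (2.3b,c) give
$$\Pi_{k+1}\operatorname{div}\tilde\sigma_h=\Pi_k\operatorname{div}\tilde\sigma_h=\Pi_kf.$$
Part (ii) then follows from the definition of $\beta$ and Lemma 3.

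### An equilibrated approximant

**Lemma 7.** *Let $\tau\in H_N$ and $\mathbf p\in\prod_zC_z$. There is $\mathbf q\in\prod_zZ_z$ with $\Pi_k\operatorname{div}\Psi\mathbf q=\Pi_k\operatorname{div}\tau$ and*
$$\|\mathbf q-\mathbf p\|_\psi\lesssim D:=\|\tau-\mathbf p\|_\psi+\Big(\sum_Th_T^2\|(I-\Pi_k)\operatorname{div}\tau\|_T^2\Big)^{1/2}.$$

*Proof.* Let $\ell=\Pi_k\operatorname{div}\tau-\operatorname{div}\Psi\mathbf p\in V_h$. For $v\in V_h$, with $\hat v$ from Lemma 4,
$$(\ell,v)=(\ell,\hat v)=-(\tau-\Psi\mathbf p,\nabla\hat v)-((I-\Pi_k)\operatorname{div}\tau,\hat v-\Pi_0\hat v)\lesssim D\|v\|_{1,h}.$$
Proposition 6 is an inf-sup condition for the form $\sum_zR_z(q_z)$, with the norm $\|\cdot\|_\psi$ on $\prod X_z$. By duality there is $\boldsymbol\delta\in\prod X_z$ with $\|\boldsymbol\delta\|_\psi\lesssim D$ and
$$(v,\operatorname{div}\Psi\boldsymbol\delta)+\sum_zc_z(\xi_z,\delta_z)=(\ell,v)\qquad\text{for all }v\in V_h,\ \xi_z\in M_z.$$
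Take $\mathbf q=\mathbf p+\boldsymbol\delta$. ∎

### The error equation

Let $\eta=u-\Pi_ku$ for Method S, and $\eta=\gamma$ for Method W. Integration by parts in (2.2) shows that $(\sigma,\Pi_ku,\eta)$ satisfies (2.3a). For S this uses the symmetry of $q$. For W it uses $\operatorname{div}(\psi_zq)\in V_h$.

Let $\eta_z^*$ be the $L^2(\omega_z)$ projection of $\eta$ onto $M_z$, and let $e=\Pi_ku-u_h$. For all $q\in X_z$,
$$(A(\sigma-\sigma_z),\psi_zq)+(e,\operatorname{div}(\psi_zq))+c_z(\eta_z^*-\eta_z,q)=-c_z(\eta-\eta_z^*,q). \tag{5.3}$$
For Method S, $\eta-\eta_z^*=u-\Pi_{k+1}u$. For both methods,
$$\sum_z\|\eta-\eta_z^*\|_{M_z}^2\lesssim E_\eta^2,$$
where for S we use the Poincaré inequality on each cell.

The right side of (5.3) vanishes for $q\in C_z$. In general it involves only the deviatoric part of $q$:
$$|c_z(\eta-\eta_z^*,q)|\lesssim\|\eta-\eta_z^*\|_{M_z}\|\operatorname{dev}q\|_z\qquad\forall q\in X_z. \tag{5.4}$$
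For W this holds because $\eta-\eta_z^*$ is skew. For S, the restriction on $\operatorname{tr}q$ makes $\nabla_h(\psi_z\operatorname{tr}q)$ piecewise $P_{k+1}$, hence orthogonal to $u-\Pi_{k+1}u$. An inverse inequality bounds the remaining part. Estimate (5.4) is what makes the error bounds uniform in the incompressible limit.

### Part (iii)

*Energy error.* Let $\mathbf p$ attain the minima in $E_\sigma$, and take $\mathbf q$ from Lemma 7 with $\tau=\sigma$. Then $\|\sigma-\mathbf q\|_\psi\lesssim\mathcal E$.

The family $\boldsymbol\delta=\mathbf q-\boldsymbol\sigma_h$ lies in $\prod Z_z$ and satisfies $\Pi_k\operatorname{div}\Psi\boldsymbol\delta=0$. Test (5.3) with $\delta_z$ and sum over $z$. By (5.1) and (5.4),
$$\|\boldsymbol\delta\|_A^2=(\mathbf q-\sigma,\boldsymbol\delta)_A-\sum_zc_z(\eta-\eta_z^*,\delta_z)\lesssim\mathcal E\|\boldsymbol\delta\|_A .$$
Therefore
$$\|\operatorname{dev}(\sigma-\tilde\sigma_h)\|\le\|\operatorname{dev}(\sigma-\boldsymbol\sigma_h)\|_\psi\lesssim\|\sigma-\boldsymbol\sigma_h\|_A\lesssim\mathcal E. \tag{5.5}$$

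*Displacement and rotation.* Apply Proposition 6 to $v=e$ and $\xi_z=\eta_z^*-\eta_z$. By (5.3)–(5.5),
$$\|e\|_{1,h}^2+\sum_z\|\eta_z^*-\eta_z\|_{M_z}^2\lesssim\mathcal E^2. \tag{5.6}$$
Lemma 4 gives $\|e\|\lesssim\mathcal E$.

For Method W, $\gamma-\gamma_h=\sum_z\psi_z(\gamma-\eta_z)$, so $\|\gamma-\gamma_h\|\lesssim\mathcal E$. For Method S,
$$u-u_h^*=(u-\Pi_{k+1}u)+e+\sum_z\psi_z(\eta_z^*-\eta_z).$$
With (5.6) and inverse inequalities, this gives
$$\|\nabla_h(u-u_h^*)\|\lesssim\mathcal E,\qquad\|u-u_h^*\|\lesssim\|e\|+h\mathcal E. \tag{5.7}$$
The first of these bounds contains the rotation estimate.

*The correction $\beta$ in Method S.* On each cell, $(I-\Pi_{k+1})\operatorname{div}$ annihilates polynomials of degree at most $k+2$. It therefore annihilates $\Psi\mathbf p$ and the trace part of $\tilde\sigma_h-\Psi\mathbf p$. By Lemma 3, an inverse inequality and (5.5),
$$\|\beta\|\lesssim\|\operatorname{dev}(\tilde\sigma_h-\Psi\mathbf p)\|\lesssim\mathcal E. \tag{5.8}$$

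*The full stress.* Let $\tau=\sigma-\sigma_h\in H_N$. For both methods we now have $\|\operatorname{dev}\tau\|\lesssim\mathcal E$. By (ii), for all $v\in H^1_D$,
$$|(\tau,\nabla v)|=|(f-\Pi_kf,v-\Pi_0v)|\lesssim\operatorname{osc}\|\nabla v\|. \tag{5.9}$$

Let $c=0$ if $\Gamma_N\neq\emptyset$, and otherwise let $c$ be the mean of $\frac1d\operatorname{tr}\tau$. Put $\pi=\frac1d\operatorname{tr}\tau-c$. The divergence maps $H_D^1$ onto $L^2$ if $\Gamma_N\ne\emptyset$, and onto the mean-zero functions otherwise. So there is $v\in H^1_D$ with $\operatorname{div}v=\pi$ and $\|\nabla v\|\lesssim\|\pi\|$. Then
$$\|\pi\|^2=(\tau-\operatorname{dev}\tau,\nabla v)\lesssim\mathcal E\|\pi\|,$$
and hence $\|\tau-cI\|\lesssim\mathcal E$.

If $\Gamma_N=\emptyset$, then $I\in C_z$ for every $z$. Summing (5.3) with $q=I$ gives $(AI,\sigma-\tilde\sigma_h)=0$. Since $\sigma-\tilde\sigma_h=\tau-\beta$, this reads
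$$c\,(AI,I)=(AI,\beta-(\tau-cI)).$$
Thus $|c|\lesssim\vartheta\mathcal E$, which completes (iii).

### Part (iv)

Lemma 5 bounds $E_\sigma$. Since $f=\operatorname{div}\sigma$ is piecewise $H^{s-1}$, we have $\operatorname{osc}\lesssim h^s|\sigma|_{s,*}$. The Bramble–Hilbert lemma bounds $E_\eta$, applied on cells for Method S and on vertex patches for Method W.

### Part (v)

Let $(\chi,\phi)$ solve (2.2) with load $e=\Pi_ku-u_h$ and $g=0$. Apply Lemma 5 with $s=1$ and then Lemma 7 to $\chi$. Since $\operatorname{div}\chi=e\in V_h$, we obtain $\mathbf p\in\prod C_z$ and $\mathbf q\in\prod Z_z$ with
$$\Pi_k\operatorname{div}\Psi\mathbf q=e,\qquad\|\chi-\mathbf p\|_\psi+\|\mathbf q-\mathbf p\|_\psi\lesssim hC_R\|e\|.$$
Test (5.3) with $q_z$ and sum over $z$. Using $A\chi=\epsilon(\phi)$, we get
$$\|e\|^2=-(\sigma-\boldsymbol\sigma_h,\mathbf q-\chi)_A-\sum_zc_z(\eta-\eta_z^*,q_z-p_z)-(\sigma-\tilde\sigma_h,\epsilon(\phi)).$$
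By (5.4) and (5.5), the first two terms are $\lesssim h\mathcal EC_R\|e\|$. With $\tau=\sigma-\sigma_h$, the last inner product equals
$$(\tau,\nabla\phi)-(\tau,\operatorname{skw}\nabla\phi)-(\beta,\epsilon(\phi)).$$
By (5.9), $|(\tau,\nabla\phi)|\lesssim\operatorname{osc}\,C_R\|e\|$. We treat the other two terms separately for each method.

For Method S, $\tau$ is symmetric, so $(\tau,\operatorname{skw}\nabla\phi)=0$. Also $\operatorname{div}\beta$ is orthogonal to piecewise linear fields. By an inverse inequality and (5.8),
$$|(\beta,\epsilon(\phi))|=|(\operatorname{div}\beta,\phi-\Pi_1\phi)|\lesssim h\|\beta\|\,|\phi|_{2,*}\lesssim h\mathcal EC_R\|e\|.$$

For Method W, $\beta=0$. Let $K_z$ be the mean of $\operatorname{skw}\nabla\phi$ on $\omega_z$. The symmetry of $\sigma$ and (2.3b) give $(\psi_z(\sigma-\sigma_z),K_z)=0$. By the Poincaré inequality on patches and (5.5),
$$|(\tau,\operatorname{skw}\nabla\phi)|=\Big|\sum_z\big(\psi_z\operatorname{dev}(\sigma-\sigma_z),\operatorname{skw}\nabla\phi-K_z\big)\Big|\lesssim h\mathcal EC_R\|e\|.$$

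In both cases $\|e\|\lesssim C_R(h\mathcal E+\operatorname{osc})$. The bound on $u-u_h^*$ follows from (5.7). This completes the proof of Theorem 1. ∎

## 6. Remarks

**A stress bound that involves only the stress.** Suppose $A$ is constant on each $\Omega_j$. The identity
$$\partial_i\partial_ju_l=\partial_i\epsilon_{jl}(u)+\partial_j\epsilon_{il}(u)-\partial_l\epsilon_{ij}(u)$$
gives $|u|_{s+1,*}\lesssim|\sigma|_{s,*}$. Method S then satisfies
$$\|\sigma-\sigma_h\|\lesssim(1+\vartheta)\,h^s|\sigma|_{s,*},\qquad1\le s\le k+1 .$$
This covers problems with a discontinuous rotation, for which [1] reports a reduced rate for MSMFE-1.

**Hypothesis (H).** Some condition at the traction boundary is necessary for Method W. If $k=0$ and every facet containing a vertex $z$ is a Neumann facet, then $X_z=\{0\}$ and $\eta_z$ is undetermined. Any mesh satisfies (H) after each offending cell is split at its barycenter.

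**Scope.** The constants may depend on $k$ and on the contrast in the shear modulus. Method S has larger patch problems than Method W, although their global systems have the same size and stencil. No numerical experiments are reported here.

## References

1. I. Ambartsumyan, E. Khattatov, J. M. Nordbotten, I. Yotov, *A multipoint stress mixed finite element method for elasticity on simplicial grids*, SIAM J. Numer. Anal. 58 (2020); arXiv:1805.09920.
2. I. Ambartsumyan, E. Khattatov, J. M. Nordbotten, I. Yotov, *A multipoint stress mixed finite element method for elasticity on quadrilateral grids*, arXiv:1811.01928.
3. I. Yazici, I. Yotov, *Multipoint stress mixed finite element methods for elasticity on cuboid grids*, arXiv:2502.00163.
4. W. M. Boon, A. Fumagalli, J. M. Nordbotten, I. Yotov, *Multipoint stress mixed finite element methods for the linear Cosserat equations*, arXiv:2511.06861.
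5. Y. Yang, X. Xie, *High order mixed finite elements with mass lumping for elasticity on triangular grids*, arXiv:2005.04386.
6. M. F. Wheeler, I. Yotov, *A multipoint flux mixed finite element method*, SIAM J. Numer. Anal. 44 (2006).
7. H. Egger, B. Radu, *A second order multipoint flux mixed finite element method on hybrid meshes*, arXiv:1812.03938.
8. I. Ambartsumyan, E. Khattatov, J. J. Lee, I. Yotov, *Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra*, Math. Models Methods Appl. Sci. 29 (2019).
9. L. Chen, X. Huang, R. Wang, R. Zhang, *A staggered discontinuous Galerkin method for linear elasticity problem on polytopal meshes*, arXiv:2606.15223.
10. L. Chen, X. Huang, *Hybridizable symmetric stress elements on the barycentric refinement in arbitrary dimensions*, arXiv:2501.02691.
11. J. Hu, *Finite element approximations of symmetric tensors on simplicial grids in $\mathbb R^n$: the higher order case*, J. Comput. Math. 33 (2015).
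12. D. Braess, J. Schöberl, *Equilibrated residual error estimator for edge elements*, Math. Comp. 77 (2008).
13. C. Carstensen, S. A. Funken, *Fully reliable localized error control in the FEM*, SIAM J. Sci. Comput. 21 (1999/2000).
14. D. Boffi, F. Brezzi, M. Fortin, *Reduced symmetry elements in linear elasticity*, Commun. Pure Appl. Anal. 8 (2009).
15. R. Verfürth, *Error estimates for a mixed finite element approximation of the Stokes equations*, RAIRO Anal. Numér. 18 (1984).
16. S. C. Brenner, *Korn's inequalities for piecewise $H^1$ vector fields*, Math. Comp. 73 (2004).
17. A. Veeser, P. Zanotti, *Quasi-optimal nonconforming methods for symmetric elliptic problems. III*, SIAM J. Numer. Anal. 56 (2018).
18. D. N. Arnold, J. Douglas, Jr., C. P. Gupta, *A family of higher order mixed finite element methods for plane elasticity*, Numer. Math. 45 (1984).
19. T. Dupont, R. Scott, *Polynomial approximation of functions in Sobolev spaces*, Math. Comp. 34 (1980).
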